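\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Coase Conjecture without a Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We revisit the classic model in which a seller who cannot commit makes repeated offers to a privately informed buyer. When a gap separates the buyer's lowest value from the seller's cost, it is known, under a Lipschitz condition, that every equilibrium satisfies the Coase conjecture. When there is no gap, Ausubel and Deneckere \cite{AD} proved a folk theorem for distributions whose lower tail is comparable to a power function. We show that their theorem does not extend to the no-gap case in general. If a no-gap distribution has \emph{approximate gaps}, a property introduced here, then all equilibria yield the same profit at every discount factor, and the opening price tends to cost as offers become frequent. The property holds for an explicit real-analytic, log-concave density with full support, and for a Baire-generic distribution.
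\end{abstract}

\section{Introduction}

A monopolist who sells a durable good is always tempted to cut her price once her most eager customers have bought. Customers who foresee this will wait. Coase \cite{Coase} conjectured that if prices can be revised quickly, the monopolist must open at a price close to cost. We ask whether she can always escape this outcome by building a reputation for cutting prices slowly.

We work with the standard model. The seller's cost is zero, and the buyer's value is his private information. In each period the seller names a price, which the buyer accepts or rejects. The players share a discount factor. The buyer may equally be viewed as a continuum of anonymous consumers.

The received answer distinguishes two cases. In the \emph{gap} case values are bounded away from zero. Under a Lipschitz condition at the lowest value, the market clears in finitely many periods, and backward induction shows that every equilibrium is Coasian \cite{FLT,GSW}. In the \emph{no-gap} case values accumulate at zero, the market never clears, and backward induction has no starting point. Here Ausubel and Deneckere \cite{AD} construct reputational equilibria that earn almost the static monopoly profit.

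Their folk theorem assumes that the distribution function lies between two multiples of the same power function. It is commonly quoted, however, as a description of the no-gap case as a whole. To our knowledge it has remained open whether the assumption can be removed, and no no-gap distribution has been known for which all equilibria are Coasian.

We show that the assumption cannot be removed. Suppose that in some residual market a static monopolist would essentially serve everyone down to a value $b$, and that the buyers below $b$ are worth very little compared with those above it. We call this a \emph{near-gap}. A distribution has \emph{approximate gaps} if it has arbitrarily sharp near-gaps. These may occur at values that tend to zero, so the property is compatible with a smooth, positive density.

Our main result is that approximate gaps can take the place of a gap. They make the equilibrium profit unique at every discount factor, and in the no-gap case they force the opening price to zero in every equilibrium. We impose no stationarity or purity restriction on strategies.

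\subsection{Reputation and Market Power}

The no-gap case is arguably the relevant one for durable goods, since some consumers usually value a product at roughly its cost. The folk theorem is therefore a principal theoretical reason to doubt that durability eliminates market power.

Our results show that this reason is fragile. Every density can be changed by an arbitrarily small amount in $L^1$ so that there is no gap and yet reputation is worthless at all discount factors simultaneously. Moreover, in the sense of Baire category, the distributions that obey the folk theorem are the exceptional ones. This remains true among log-concave densities, so the usual regularity conditions of monopoly pricing do not restore it.

\subsection{Related Literature}

Stokey \cite{Stokey} and Bulow \cite{Bulow} gave early formal treatments of Coase's argument. Fudenberg, Levine, and Tirole \cite{FLT} and Gul, Sonnenschein, and Wilson \cite{GSW} proved essential uniqueness in the gap case. Without a gap, \cite{GSW} proves the conjecture for equilibria in which buyers use stationary strategies, and shows that there can be a continuum of these. In our theorem stationarity is a conclusion rather than an assumption.

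We borrow four ideas from \cite{FLT,GSW}: the skimming property, the bootstrapping of a lower bound on prices, induction on the mass of remaining buyers, and the comparison of a sales path with an accelerated one. Our technical contribution is a version of the induction that tolerates errors, and so needs no last period. We work with the set of all equilibrium continuations, in the spirit of Abreu, Pearce, and Stacchetti \cite{APS}. We control the errors by an elementary estimate on approximate subgradients, of the kind found in Br{\o}ndsted and Rockafellar \cite{BR}.

The closest paper is Ausubel and Deneckere \cite{AD}; see \cite{ACD} for a survey. Their power-function condition has been retained in later work on no-gap models, such as Liu et al.\ \cite{LMSZ} on auctions and Li, Libgober, and Mu \cite{LLM} on robust pricing. Another line of work alters the Coasian prediction by changing the game, for example through atomic consumers \cite{BSS}, outside options \cite{BP}, or many goods \cite{Whitmeyer}. We leave the game unchanged and vary only the distribution of values.

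Section \ref{sec:model} sets out the model and the main theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:generic} treats generic distributions. Section \ref{sec:discussion} discusses the scope of the results, Section \ref{sec:cases} gives two explicit examples, and Section \ref{sec:summary} sums up.

\section{Bargaining without Commitment}\label{sec:model}

A seller (she) with zero cost faces a buyer (he) whose value $v\in[0,1]$ has distribution $\mu$. We write $F(w)=\mu([0,w])$ and $F(w-)=\mu([0,w))$. Atoms are allowed. In each period $n=0,1,\dots$ the seller offers a price $p\ge0$. If the buyer accepts, the game ends with payoffs $\delta^np$ to the seller and $\delta^n(v-p)$ to the buyer, where $\delta\in(0,1)$. If he never accepts, both receive zero.

A \emph{history} $h$ is a finite sequence of rejected prices, and $hp$ denotes $h$ followed by $p$. The seller's strategy gives a distribution $\sigma(\cdot\mid h)$ over prices. The buyer's strategy gives an acceptance probability $\beta(v,h,p)$. Both are Borel measurable. The buyers who remain at $h$ are described by the measure $\mu_h$, where
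\[
\mu_\emptyset=\mu,\qquad \mu_{hp}(dv)=\bigl(1-\beta(v,h,p)\bigr)\mu_h(dv).
\]
Let $m_h$ be the total mass of $\mu_h$, so that the seller's posterior is $\mu_h/m_h$ whenever $m_h>0$. Let $\pi_h$ be her expected revenue from $h$ onward, discounted to $h$ and integrated against the unnormalized measure $\mu_h$. Her \emph{profit} is $\pi_\emptyset$.

\begin{definition}
The pair $(\sigma,\beta)$ is a (perfect Bayesian) \emph{equilibrium} if at every history $h$:
\begin{itemize}
\item $\sigma$ maximizes $\pi_h$ given $\beta$;
\item after every offer $p$, and for every $v\in[0,1]$, the buyer's continuation strategy is optimal given $\sigma$.
\end{itemize}
\end{definition}

For $x\in[0,1]$ let
\[
\Pi(x)=\sup_{c\in[0,1]}c\,\bigl(x-F(c-)\bigr).
\]
This is the static monopoly profit in the market that consists of the lowest mass $x$ of buyers. It is nondecreasing and takes values in $[0,1]$.

We recall two results of Ausubel and Deneckere. First, an equilibrium exists for every $F$ and $\delta$ \cite[Theorem 4.2]{AD}.\footnote{They index buyers by quantile, which amounts to a mixed strategy at an atom of $\mu$. The value zero and values outside the support do not affect revenue and can be assigned best replies.} This is the only result from the bargaining literature that our proofs use. Second, suppose that for some constants $A,B,\alpha>0$,
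\begin{equation}\label{eq:AD}
Av^\alpha\le F(v)\le Bv^\alpha\qquad\text{for all }v\in[0,1].
\end{equation}
Then the \emph{folk theorem} holds: for every $\varepsilon>0$ and all $\delta$ close enough to one, every number in $[\varepsilon,\Pi(1)-\varepsilon]$ is an equilibrium profit.

\begin{definition}
The distribution has \emph{no gap} if $\mu((0,w))>0$ for every $w>0$. For such a distribution, \emph{the Coase conjecture holds in all equilibria} if for every $\varepsilon>0$ there is $\bar\delta<1$ such that, for all $\delta>\bar\delta$ and in every equilibrium, the opening price is almost surely at most $\varepsilon$.
\end{definition}

When the opening price is at most $\varepsilon$, a buyer with value $v$ obtains at least $v-\varepsilon$. The seller's profit and the surplus lost to delay then add up to at most $\varepsilon$, and so the folk theorem fails.

\subsection{Approximate Gaps and Uniqueness}

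Call a triple $(y,a,b)$ \emph{admissible} if $a,b\in(0,1]$, $ab\le\frac12$, and $F(b-)\le y\le1-a$. Its \emph{error} is
\[
E(y,a,b)=\sup_{0\le x\le y+a}\bigl\{\Pi(x)-b(x-y)^+\bigr\}.
\]
To interpret this, set aside the lowest mass $y$ of buyers. All other buyers have value at least $b$, so in a residual market of mass $x$ the price $b$ earns at least $b(x-y)^+$. The error measures how much more a static monopolist could earn when $x\le y+a$. We compare it with $ab$, the revenue at stake.

\begin{definition}\label{def:gap}
An admissible triple is a \emph{near-gap of order $k$} if
\[
E(y,a,b)<\exp\bigl(-(ab)^{-k}\bigr).
\]
The distribution has \emph{approximate gaps} if it has a near-gap of every order $k\ge1$.
\end{definition}

The property depends only on the demand curve, and not on $\delta$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $F$ has approximate gaps.
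\begin{enumerate}
\item For every $\delta\in(0,1)$, all equilibria yield the same profit.
\item If $F$ is continuous, then the buyer's behavior is stationary and common to all equilibria. That is, for every $\delta$ there is a function $Y$ such that $m_{hp}=\min\{m_h,Y(p)\}$ for every equilibrium, history $h$, and price $p$.
\item If $F$ has no gap, then the Coase conjecture holds in all equilibria.
\end{enumerate}
\end{theorem}

Combined with the first example of Section \ref{sec:cases}, the theorem gives a smooth counterexample to the general folk theorem.

\begin{corollary}\label{cor:example}
There is a density that is positive, increasing, log-concave, and real-analytic on $(0,1]$, for which the equilibrium profit is unique at every $\delta$ and the Coase conjecture holds in all equilibria.
\end{corollary}

\section{Proof of the Main Result}\label{sec:proof}

Fix $F$ and $\delta$. We summarize each continuation equilibrium by four numbers, and build from them one convex function that bounds all continuation profits from above. We then show that under approximate gaps every continuation equilibrium attains this bound.

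\subsection{Analysis of the Continuation Games}

A \emph{state} is a vector $e=(m,c,\pi,s)\in[0,1]^4$. Here $m$ stands for the remaining mass, $c$ for the cutoff value, $\pi$ for the seller's continuation profit, and $c-s$ for the continuation payoff of the cutoff buyer. We write $m_e,c_e,\pi_e,s_e$ when the state needs to be named. To each state we attach a price and two affine functions:
\begin{align*}
q_e&=(1-\delta)c+\delta s,\\
L_e(x)&=\pi+s(x-m),\\
T_e(x)&=q_e(x-m)+\delta\pi=(1-\delta)c(x-m)+\delta L_e(x).
\end{align*}
At the price $q_e$ the cutoff buyer is indifferent between buying now and entering state $e$ next period. Thus $T_e(x)$ is the profit of a seller who moves from mass $x$ to state $e$ with one offer.

\begin{lemma}\label{lem:states}
In every equilibrium one can measurably assign to each history $h$ a state $e_h=(m_h,c_h,\pi_h,s_h)$ with the following properties, where $q_h,L_h,T_h$ refer to $e_h$.
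\begin{enumerate}
\item $F(c_h-)\le m_h\le F(c_h)$ and $s_h\le c_h$.
\item For every $p\ge0$ we have $q_{hp}\le p$, with equality if $m_{hp}<m_h$, and
\[
\pi_h\ge(m_h-m_{hp})p+\delta\pi_{hp}=T_{hp}(m_h).
\]
\item $L_h(x)=\int T_{hp}(x)\,\sigma(dp\mid h)$ for all $x$.
\end{enumerate}
\end{lemma}

Let $K$ be the closure of the set of states $e_h$, taken over all histories of all equilibria. It is compact and contains a state of mass one. Define
\[
R(x)=\max_{e\in K}T_e(x),\qquad x\in[0,1].
\]
The function $R$ is convex, nondecreasing, and $1$-Lipschitz, and it does not depend on a choice of equilibrium. We say that $e\in K$ is \emph{tight at $x$} if $T_e(x)=R(x)$.

\begin{lemma}\label{lem:R}
The following hold on $[0,1]$.
\begin{enumerate}
\item $L_e\le R$ for every $e\in K$. In particular, $\pi_e\le R(m_e)$.
\item If $e$ is tight at $x$, then $R(x)\le c_e(x-m_e)$.
\item $(1-\delta)\Pi\le R\le\Pi$.
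\end{enumerate}
\end{lemma}

The second part says that a tight offer sells to a mass of at least $R(x)$, however close $\delta$ is to one. The next theorem is the main step.

\begin{theorem}\label{thm:spread}
For every $\delta$ there is $k(\delta)$ such that if $F$ has a near-gap of order $k\ge k(\delta)$, then
\[
0\le R(m_e)-\pi_e\le25\exp\bigl(-2^{k/4}\bigr)\qquad\text{for every }e\in K.
\]
\end{theorem}

The idea is as follows. Just above a near-gap, the seller earns almost the static monopoly profit in every equilibrium, so the shortfall $R(m_e)-\pi_e$ is tiny there. A shortfall of at most $\varepsilon$ in small markets implies a shortfall of at most $5\sqrt\varepsilon$ in somewhat larger ones. For fixed $\delta$, the whole market is reached after $O(\log(1/ab))$ such steps. Definition \ref{def:gap} makes the initial shortfall small enough to survive that many square roots. The two lemmas are proved in Appendix \ref{app:states} and the theorem in Appendix \ref{app:spread}.

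\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Letting $k\to\infty$ in Theorem \ref{thm:spread} gives, for every $\delta$,
\begin{equation}\label{eq:exact}
\pi_e=R(m_e)\qquad\text{for all }e\in K.
\end{equation}
Every equilibrium therefore yields the profit $R(1)$, which proves part 1.

For part 2, note that by \eqref{eq:exact} and Lemma \ref{lem:R} the line $L_e$ supports $R$ at $m_e$. Hence $m_e<m_{e'}$ implies $s_e\le s_{e'}$. If $F$ is continuous, then $m_e=F(c_e)$ on $K$, so it also implies $c_e<c_{e'}$, and thus $q_e<q_{e'}$. Set
\[
Y(p)=\max\{m_e:e\in K,\ q_e\le p\}.
\]
By Lemma \ref{lem:states} we have $m_{hp}\le\min\{m_h,Y(p)\}$. If $m_{hp}<m_h$, then $q_{hp}=p$. Every state of larger mass then has $q_e>p$, and so $m_{hp}=Y(p)$.

For part 3, fix $\theta\in(0,\frac12)$ and take $\delta$ so large that $n=\lfloor\theta/(1-\delta)\rfloor\ge1$. Suppose that in some equilibrium the opening price exceeds $2\theta$ with positive probability.

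By Lemma \ref{lem:states} and \eqref{eq:exact}, at every history $h$ the state $e_{hp}$ is tight at $m_h$ for $\sigma(\cdot\mid h)$-almost every $p$, and $s_h=\int q_{hp}\,\sigma(dp\mid h)$. Choose an opening price $p>2\theta$ whose state $e_1$ is tight at $m_0=1$. Since $R(1)\ge(1-\delta)\Pi(1)>0$, Lemma \ref{lem:R} gives $m_1<1$, and so $q_1=p$. Now extend this history one offer at a time, obtaining states $e_j=(m_j,c_j,\pi_j,s_j)$ with prices $q_j$ such that $e_{j+1}$ is tight at $m_j$ and $q_{j+1}\ge s_j$.

Since $s_j\ge q_j-(1-\delta)$, we have
\[
s_j\ge p-j(1-\delta)\ge\theta\qquad\text{for }1\le j\le n.
\]
By Lemma \ref{lem:R} we also have $m_{j-1}-m_j\ge R(m_{j-1})$. For these $j$ it follows that
\[
R(m_{j-1})\ge L_{e_j}(m_{j-1})=R(m_j)+s_j(m_{j-1}-m_j)\ge R(m_j)+\theta R(m_{j-1}).
\]
Hence $R(m_n)\le(1-\theta)^n$. On the other hand $c_n\ge s_n\ge\theta$, so $m_n\ge F(\theta-)$. The lower bound in Lemma \ref{lem:R} now yields
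\[
(1-\delta)\,\Pi\bigl(F(\theta-)\bigr)\le(1-\theta)^{\lfloor\theta/(1-\delta)\rfloor}.
\]
Because there is no gap, $\Pi(F(\theta-))\ge\sup_{c<\theta}c\,\mu([c,\theta))>0$. The right-hand side is $o(1-\delta)$ as $\delta\to1$. The inequality therefore fails for all $\delta$ above a threshold that depends only on $F$ and $\theta$.
\end{proof}

\section{The Coase Conjecture and Generic Demand}\label{sec:generic}

Definition \ref{def:gap} asks for very small errors, but the property it defines is topologically typical. Consider three complete metric spaces:
\begin{itemize}
\item all distributions on $[0,1]$, with the L\'evy metric of weak convergence;
\item all probability densities on $[0,1]$, with the $L^1$ metric;
\item all log-concave probability densities on $[0,1]$, with the $L^1$ metric.
\end{itemize}
A set is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem, such a set is dense.

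\begin{theorem}\label{thm:generic}
In each of the three spaces there is a residual set of distributions that have no gap, have a unique equilibrium profit at every $\delta$, and satisfy the Coase conjecture in all equilibria.
\end{theorem}

The proof is in Appendix \ref{app:generic}. It rests on the following observation. If the density is bounded below to the right of $b$, then in a small residual market it does not pay to raise the price above $b$.

\begin{lemma}\label{lem:density}
Let $b\in(0,1)$, $\gamma>0$, and $y=F(b-)$. Suppose that $F(c-)\ge y+\gamma(c-b)$ for all $c\in[b,1]$. Then, with $a=\gamma b(1-b)/2$, the triple $(y,a,b)$ is admissible and has error at most $y$.
\end{lemma}

\begin{proof}
Taking $c=1$ gives $\gamma(1-b)\le1-y$. Hence $a\le(1-y)/2$ and the triple is admissible. Let $x\le y+a$. For $c<b$ we have $c(x-F(c-))\le bx\le b(x-y)^+ +y$. For $c\ge b$ we have $x-y\le a\le\gamma c$, and so
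\[
c\bigl(x-F(c-)\bigr)\le b(x-y)+(c-b)(x-y-\gamma c)\le b(x-y)^+.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

We comment on three questions:
\begin{itemize}
\item Why does the reputational construction break down?
\item How does the result relate to uniqueness in the gap case?
\item Which distributions remain unclassified?
\end{itemize}

\subsection{The Missing Punishment}

In \cite{AD}, a seller who leaves the slow price path is punished by a switch to a stationary equilibrium. Condition \eqref{eq:AD} ensures that for $\delta$ near one this punishment is severe in all residual markets at once. Just above a near-gap of high order, by contrast, every equilibrium gives the seller almost her full static monopoly profit (Lemma \ref{lem:base}). Almost nothing can be taken from her there. Theorem \ref{thm:spread} shows that this lack of discipline spreads back to the start of the game.

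\subsection{The Gap Case}

If $F$ has a density that vanishes below some $b>0$ and is bounded away from zero on $[b,1]$, then Lemma \ref{lem:density} gives a triple with error zero. Part 1 of Theorem \ref{thm:main} then reduces to the uniqueness of profit known from \cite{FLT,GSW}. The theorem shows that this conclusion requires neither a gap nor a finite clearing time.

\subsection{Remaining Distributions}

We prove that approximate gaps are sufficient for uniqueness, and we do not claim that they are necessary. Our results are silent on distributions that satisfy neither \eqref{eq:AD} nor Definition \ref{def:gap}. For instance, we do not know whether the folk theorem holds for every $F$ that lies between two different powers of $v$.

Theorem \ref{thm:generic} is a statement about category. Familiar distributions such as the uniform satisfy \eqref{eq:AD}, and so does a dense set of densities in $L^1$. Every $L^1$ neighborhood therefore contains both densities that obey the folk theorem and no-gap densities for which all equilibria are Coasian.

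\section{Two Examples}\label{sec:cases}

The following examples show that neither inequality in \eqref{eq:AD} suffices for the folk theorem on its own, even when it holds for every exponent.

\medskip
\noindent{\bf A smooth, thin tail.}
Let $\lambda_1=1$ and $\lambda_{n+1}=\exp\exp\exp\exp\lambda_n$. Define
\[
f(v)=Ce^{-\psi(v)},\qquad\psi(v)=\sum_{n=1}^\infty\left(\frac{2^{-n}}{v}\right)^{\lambda_n},\qquad0<v\le1,
\]
where $C\ge1$ makes $f$ a density. The series converges locally uniformly in the complex half-plane $\operatorname{Re}v>0$, so $f$ is positive and real-analytic. Each term is convex and decreasing, so $f$ is log-concave and increasing. There is no gap. Also $F(v)\le Ce^{-1/(2v)}$, so the upper bound in \eqref{eq:AD} holds for every $\alpha$ with a suitable $B$.

Fix $n\ge2$ and let $b=2^{-n}$. On $[b,1]$ we have $\psi\le\psi(b)\le A_n$, where $A_n=n2^{n\lambda_{n-1}}+2$. Lemma \ref{lem:density} applies with $\gamma=e^{-A_n}$. It gives a triple $(y,a,b)$ with error at most $y=F(b)$, and for large $n$,
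\[
\log\frac1{ab}\le A_n+(n+1)\log4\le\exp(\lambda_{n-1}^2).
\]
Keeping only the $n$th term of $\psi$ and using $e^{-t}\le1/t$, we obtain
\[
y\le C\int_0^b(v/b)^{\lambda_n}\,dv\le C/\lambda_n.
\]
Thus $\log\log(1/y)\ge\exp(\exp\lambda_{n-1})-1$ for large $n$. For any fixed $k$ this eventually exceeds $k\log(1/ab)$, which means that $y<\exp(-(ab)^{-k})$. Hence $F$ has approximate gaps, and Corollary \ref{cor:example} follows from Theorem \ref{thm:main}.

\medskip
\noindent{\bf An arbitrarily thick tail.}
Let $\Phi:(0,1]\to[0,1]$ be any nondecreasing function that tends to zero at zero. Choose $b_1>b_2>\cdots$ in $(0,1]$ such that
\[
\Phi(b_n)\le2^{-n}\qquad\text{and}\qquad b_{n+1}<\exp\bigl(-(2^{-n}b_n)^{-n}\bigr).
\]
Put mass $2^{-n}$ on $b_n$. There is no gap, and $F=2^{-n}$ on $[b_{n+1},b_n)$, so $F\ge\Phi$ on $(0,1]$.

Consider a residual market of mass $x\le2^{1-n}$. Prices up to $b_{n+1}$ earn at most $b_{n+1}$, prices in $(b_{n+1},b_n]$ earn at most $b_n(x-2^{-n})^+$, and higher prices earn nothing. So $(2^{-n},2^{-n},b_n)$ is a near-gap of order $n$, and the Coase conjecture holds in all equilibria. No lower bound of the form $F\ge\Phi$ can therefore guarantee the folk theorem. With $\Phi(v)=1/\log(e/v)$, the lower bound in \eqref{eq:AD} holds for every $\alpha$ with a suitable $A$.

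\section{Summary}\label{sec:summary}

The absence of a gap ensures that trade never ends, but it does not ensure that the seller has a reputation to lose. If the value of the residual market collapses sharply enough at a sequence of points, each of them acts as an approximate final period. Together they determine the seller's profit exactly and drive her opening price to cost. This happens for a real-analytic, log-concave density and for a generic distribution. The folk theorem for durable goods monopoly thus depends on the regularity of the lower tail of demand, and not only on where that tail ends.

\appendix

\section{Proofs for the Continuation Games}\label{app:states}

\subsection{Proof of Lemma \ref{lem:states}}

\begin{proof}
Let $U_h(w)$ be the equilibrium continuation payoff of a buyer with value $w$ at $h$, before the next offer. He can imitate any other value or reject forever, and prices are nonnegative. So $U_h$ is nondecreasing and $1$-Lipschitz, with $0\le U_h(w)\le w$. Put
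\[
Q_h(w)=w-U_h(w),\qquad P_h(w)=w-\delta U_h(w)=(1-\delta)w+\delta Q_h(w).
\]
The function $P_h$ is continuous and strictly increasing, and $P_h(0)=0$. At $h$, value $w$ accepts $p$ if $p<P_{hp}(w)$ and rejects it if $p>P_{hp}(w)$. From $U_h(w)=\int\max\{w-p,\delta U_{hp}(w)\}\,\sigma(dp\mid h)$ we get
\begin{equation}\label{eq:Q}
Q_h(w)=\int\min\{p,P_{hp}(w)\}\,\sigma(dp\mid h).
\end{equation}

Define
\[
c_\emptyset=1,\qquad c_{hp}=\max\{w\in[0,c_h]:P_{hp}(w)\le p\},\qquad s_h=Q_h(c_h).
\]
These are Borel functions of the history, and $0\le s_h\le c_h$. Accepted prices are at most one, so $\pi_h\in[0,1]$. After the offer $p$, values below $c_{hp}$ reject and values in $(c_{hp},c_h]$ accept. By induction, $\mu_h\le\mu$ agrees with $\mu$ below $c_h$ and vanishes above $c_h$. This proves part 1.

By construction,
\begin{equation}\label{eq:q}
q_{hp}=P_{hp}(c_{hp})=\min\{p,P_{hp}(c_h)\}\le p.
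\end{equation}
If the inequality is strict, then every value up to $c_h$ rejects, and $m_{hp}=m_h$. In either case $T_{hp}(m_h)=(m_h-m_{hp})p+\delta\pi_{hp}$. This is the seller's revenue from offering $p$ and then following $\sigma$, so it is at most $\pi_h$. This proves part 2.

The average of this revenue under $\sigma(\cdot\mid h)$ is $\pi_h$, so the two affine functions in part 3 agree at $m_h$. By \eqref{eq:Q} at $w=c_h$ and \eqref{eq:q}, they also have the same slope.
\end{proof}

\subsection{Properties of the Set $K$}

The inequalities $F(c-)\le m\le F(c)$ define a closed set, so they hold throughout $K$. For $e,e'\in K$ and $w\in[0,1]$ they imply
\begin{equation}\label{eq:mono}
\begin{gathered}
m_e>F(w-)\ \Rightarrow\ c_e\ge w,\qquad m_e<F(w)\ \Rightarrow\ c_e\le w,\\
m_e<m_{e'}\ \Rightarrow\ c_e\le c_{e'}.
\end{gathered}
\end{equation}

Next, for every $e\in K$ and $p\ge0$ there is $e'\in K$ such that
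\begin{equation}\label{eq:response}
\begin{gathered}
m_{e'}\le m_e,\qquad q_{e'}\le p,\qquad(m_e-m_{e'})(p-q_{e'})=0,\\
\pi_e\ge(m_e-m_{e'})p+\delta\pi_{e'}.
\end{gathered}
\end{equation}
For $e=e_h$ take $e'=e_{hp}$. The general case follows by passing to a subsequence, since $K$ is compact and the conditions are closed. We call $e'$ a \emph{response} to $p$ at $e$. A response to the price zero has $T_{e'}\equiv\delta\pi_{e'}\ge0$, and so $R\ge0$.

\begin{lemma}\label{lem:offer}
Let $\bar p\in\mathbb R$ and $\bar y\ge0$. Suppose that every $e\in K$ with $m_e>\bar y$ has $q_e\ge\bar p$. Then $\pi_e\ge\bar p(m_e-\bar y)^+$ for all $e\in K$, and $R(x)\ge\bar p(x-\bar y)^+$ for all $x\in[0,1]$.
\end{lemma}

\begin{proof}
Since $\pi_e$ and $R$ are nonnegative, we may assume that $\bar p>0$ and $\bar y<1$. Let $m_e>\bar y$ and $0\le p<\bar p$. A response $e'$ to $p$ at $e$ has $q_{e'}<\bar p$. Hence $m_{e'}\le\bar y<m_e$, and so $q_{e'}=p$. It follows that $\pi_e\ge p(m_e-\bar y)$ and $R(x)\ge T_{e'}(x)\ge p(x-\bar y)$. At least one such $e$ exists, because $K$ contains a state of mass one. Now let $p\uparrow\bar p$.
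\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
Part 3 of Lemma \ref{lem:states} gives $L_h\le R$, and part 1 follows by taking limits. If $e$ is tight at $x$, then
\[
R(x)=(1-\delta)c_e(x-m_e)+\delta L_e(x)\le(1-\delta)c_e(x-m_e)+\delta R(x).
\]
This gives part 2. As $m_e\ge F(c_e-)$, it also gives $R\le\Pi$. Finally, by \eqref{eq:mono}, Lemma \ref{lem:offer} applies with $\bar y=F(w-)$ and $\bar p=(1-\delta)w$ for every $w\in[0,1]$. Taking the supremum over $w$ gives $R\ge(1-\delta)\Pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:spread}}\label{app:spread}

Fix a near-gap $(y,a,b)$ of order $k$, and put
\[
\rho=ab,\qquad\ell=\rho^{-k}\ge2^k,\qquad\eta=e^{-\ell},\qquad H(x)=b(x-y)^+.
\]
Note that $\rho\ge1/\ell$. Below, ``for large $k$'' means for all $k$ above a threshold that depends only on $\delta$. By Lemma \ref{lem:R} and Definition \ref{def:gap},
\begin{equation}\label{eq:upper}
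R(x)\le H(x)+\eta\qquad\text{for }0\le x\le y+a.
\end{equation}

For $M\in(0,1]$, let $R_M$ equal $R$ on $[0,M]$ and continue affinely beyond $M$, with slope the left derivative $R'_-(M)$. It is convex and nondecreasing. We say that $M$ is \emph{$\varepsilon$-secure} if
\[
\pi_e\ge R_M(m_e)-\varepsilon\qquad\text{for every }e\in K.
\]
This requirement also covers states of mass greater than $M$. Our goal is to show that $1$ is $\varepsilon$-secure for a small $\varepsilon$.

\subsection*{Markets just above the near-gap}

\begin{lemma}\label{lem:base}
Let
\[
\zeta=\delta^{\sqrt\ell}+\frac{2e^{-\sqrt\ell/2}}{1-\delta}+e^{-\ell/2}.
\]
Then $\pi_e\ge H(m_e)-\zeta$ for all $e\in K$, and $R\ge H-\zeta$. For large $k$, the mass $M_0=y+a/2$ is $\exp(-\ell^{1/3})$-secure and $R(M_0)\ge\rho/4$.
\end{lemma}

\begin{proof}
Let $\Lambda=e^{\sqrt\ell/2}$, and for $j\ge0$ define
\[
y_j=y+\eta\Lambda^j,\qquad p_j=b(1-\delta^{j+1})-\frac{2}{(1-\delta)\Lambda}.
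\]
We claim that every $e\in K$ with $m_e>y_j$ has $q_e\ge p_j$.

By \eqref{eq:mono}, $m_e>y$ implies $c_e\ge b$. This gives $q_e\ge(1-\delta)b$ and proves the claim for $j=0$. Assume the claim for $j$, and let $m_e>y_{j+1}$. Lemma \ref{lem:offer} gives $\pi_e\ge p_j(m_e-y_j)$, while $L_e(y)\le R(y)\le\eta$ by \eqref{eq:upper}. Since $p_j\le1$,
\[
s_e(m_e-y)=\pi_e-L_e(y)\ge p_j(m_e-y)-2\eta\Lambda^j.
\]
Dividing by $m_e-y>\eta\Lambda^{j+1}$ gives $s_e\ge p_j-2/\Lambda$. Therefore
\[
q_e\ge(1-\delta)b+\delta\Bigl(p_j-\frac2\Lambda\Bigr)=b(1-\delta^{j+2})-\frac{2\delta(2-\delta)}{(1-\delta)\Lambda}\ge p_{j+1},
\]
which proves the claim.

Take $j=\lfloor\sqrt\ell\rfloor$. Then $\delta^{j+1}\le\delta^{\sqrt\ell}$ and $\eta\Lambda^j\le e^{-\ell/2}$. For $x\in[0,1]$ it follows that
\[
p_j(x-y_j)^+\ge H(x)-(b-p_j)-\eta\Lambda^j\ge H(x)-\zeta.
\]
The first two assertions now follow from Lemma \ref{lem:offer}.

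As $\eta\le\zeta$, we have $|R-H|\le\zeta$ on $[0,y+a]$. By convexity,
\[
R'_-(M_0)\le\frac{R(y+a)-R(M_0)}{a/2}\le b+\frac{4\zeta}a.
\]
Hence $R_{M_0}\le H+\zeta+4\zeta/a$ on $[0,1]$, and $M_0$ is $(6\zeta/a)$-secure. For large $k$,
\[
\frac{6\zeta}a\le\frac{6\zeta}\rho\le6\zeta\ell\le\exp(-\ell^{1/3}).
\]
In particular $\zeta\le\rho/4$, and so $R(M_0)\ge\rho/2-\zeta\ge\rho/4$.
\end{proof}

\subsection*{Passing to a larger market}

\begin{lemma}\label{lem:step}
Let $0<\varepsilon\le1$ and $0<M<M'\le1$. Suppose that $M$ is $\varepsilon$-secure, and that every state that is tight at a point of $[M,M']$ has mass at most $M-2\sqrt\varepsilon$. Then $M'$ is $5\sqrt\varepsilon$-secure.
\end{lemma}

\begin{proof}
Put $\kappa=\sqrt\varepsilon$. Fix $\hat e\in K$, with mass $z$ and profit $\hat\pi$. If $z\le M$, then $R_{M'}(z)=R_M(z)$ and there is nothing to prove. So let $z>M$, and let $e=(m,c,\pi,s)$ be tight at $\min\{z,M'\}$. By assumption $m+2\kappa\le M$. Since $T_e$ supports $R$ at $\min\{z,M'\}$, we have $T_e(z)\ge R_{M'}(z)$. As $\varepsilon\le\kappa$, it suffices to show that
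\begin{equation}\label{eq:target}
\hat\pi\ge T_e(z)-4\kappa-\varepsilon.
\end{equation}

If $q_e<2\kappa$, then $T_e(z)\le2\kappa+\pi$. We also have $\hat\pi\ge R_M(z)-\varepsilon\ge R(m)-\varepsilon\ge\pi-\varepsilon$, and \eqref{eq:target} follows.

Otherwise, let $e'=(m',c',\pi',s')$ be a response at $\hat e$ to the price $p=q_e-2\kappa$. We claim that this price cut sells almost down to mass $m$:
\begin{equation}\label{eq:sales}
m'\le m+2\kappa.
\end{equation}
Suppose not. Then $c'\ge c$ by \eqref{eq:mono}. Together with $q_{e'}\le q_e-2\kappa$, this gives
\begin{equation}\label{eq:low}
s'\le s-2\kappa/\delta<s-2\kappa.
\end{equation}
Let $u=m+\kappa<M$, and let $g$ be the right derivative of $R$ at $u$. Security gives $R(m)\le L_e(m)+\varepsilon$, and Lemma \ref{lem:R} gives $R(u)\ge L_e(u)$. Thus
\[
g\ge\frac{R(u)-R(m)}\kappa\ge s-\frac\varepsilon\kappa=s-\kappa.
\]
Next, security at $e'$, convexity of $R_M$, and $R\ge L_{e'}$ give
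\[
L_{e'}(m')=\pi'\ge R_M(m')-\varepsilon\ge L_{e'}(u)+g(m'-u)-\varepsilon.
\]
Since $m'-u>\kappa$, we obtain $s'\ge g-\kappa\ge s-2\kappa$. This contradicts \eqref{eq:low} and proves \eqref{eq:sales}.

In particular $m'\le M$, so $\pi'\ge R(m')-\varepsilon\ge L_e(m')-\varepsilon$. By \eqref{eq:response},
\begin{align*}
\hat\pi&\ge(z-m')(q_e-2\kappa)+\delta\pi'\\
&\ge(z-m')q_e+\delta L_e(m')-2\kappa-\varepsilon\\
&=T_e(z)-(1-\delta)c(m'-m)-2\kappa-\varepsilon.
\end{align*}
Combining this with \eqref{eq:sales} gives \eqref{eq:target}.
\end{proof}

\subsection*{Reaching the whole market}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Take $k$ large enough for Lemma \ref{lem:base}. Starting from $M_0$, we define an increasing sequence of masses, stopping when it reaches one. Given $M_i<1$, let $w_i$ be the smallest number in $\{1,\frac12,\frac14,\dots\}$ with $F(w_i)>M_i$. Since $M_i>F(b-)$, this number exists and is at least $b$. By minimality, $F(w_i/2)\le M_i$. Set
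\[
M_{i+1}=\min\Bigl\{M_i+\frac{R(M_i)}{2w_i},\ F(w_i)\Bigr\}.
\]
The sequences $w_i\in[b,1]$ and $R(M_i)\in[\rho/4,1]$ are nondecreasing.

We first locate the tight states. Let $e$ be tight at some $x\in[M_i,M_{i+1}]$. By Lemma \ref{lem:R}, $c_e(x-m_e)\ge R(M_i)>0$. Hence $m_e<x\le F(w_i)$, and so $c_e\le w_i$ by \eqref{eq:mono}. Therefore
\begin{equation}\label{eq:room}
m_e\le x-\frac{R(M_i)}{w_i}\le M_i-\frac{R(M_i)}{2w_i}\le M_i-\frac\rho8.
\end{equation}

Next we count the steps. Let $J=\lceil8/(1-\delta)\rceil$ and suppose that $M_{i+J}<1$. We claim that either $w_{i+J}\ge2w_i$ or $R(M_{i+J})\ge2R(M_i)$. Indeed, if $w_{i+J}=w_i$, then none of these $J$ steps ended at $F(w_i)$. So $M_{i+J}-M_i\ge JR(M_i)/(2w_i)$. Using the static price $w_i/2$ in Lemma \ref{lem:R},
\[
R(M_{i+J})\ge(1-\delta)\frac{w_i}2(M_{i+J}-M_i)\ge\frac{(1-\delta)J}4R(M_i)\ge2R(M_i).
\]
Let $D=\log_2(1/\rho)\ge1$. The sequence $w_i$ can double at most $D$ times, and $R(M_i)$ at most $D+2$ times. Hence $M_N=1$ for some $N\le J(2D+3)\le5JD$. For $k\ge60J$ this gives
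\[
2^N\le\rho^{-5J}=\ell^{5J/k}\le\ell^{1/12}.
\]

Finally, let $\varepsilon_0=\exp(-\ell^{1/3})$ and $\varepsilon_{i+1}=5\sqrt{\varepsilon_i}$. For $i\le N$,
\[
\varepsilon_i=25(\varepsilon_0/25)^{2^{-i}}\le25\exp\bigl(-2^{-N}\ell^{1/3}\bigr)\le25\exp\bigl(-\ell^{1/4}\bigr).
\]
For large $k$ this implies $2\sqrt{\varepsilon_i}\le1/(8\ell)\le\rho/8$. By Lemma \ref{lem:base}, $M_0$ is $\varepsilon_0$-secure. By \eqref{eq:room} and Lemma \ref{lem:step}, it follows inductively that $M_i$ is $\varepsilon_i$-secure for every $i\le N$. Since $M_N=1$ and $\ell\ge2^k$, we conclude that $R(m_e)-\pi_e\le25\exp(-2^{k/4})$ for all $e\in K$. The lower bound is part 1 of Lemma \ref{lem:R}.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{app:generic}

\begin{proof}
Completeness of the first two spaces is standard. The third is closed in the second, because an $L^1$-convergent sequence has an almost everywhere convergent subsequence, and the lower limit of log-concave functions is log-concave.

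Let $\mathcal A_k$ be the set of distributions with a near-gap of order $k$, and let $\mathcal N_k$ be the set of those with $\mu((0,1/k))>0$. By Theorem \ref{thm:main}, every member of $\bigcap_k(\mathcal A_k\cap\mathcal N_k)$ has the stated properties. It remains to show that each of these sets is open and dense in each space.

\emph{Openness.} It suffices to treat the weak topology. The set $\mathcal N_k$ is open because the measure of an open interval is lower semicontinuous.

Let $(y,a,b)$ be a near-gap of order $k$ for $F$, and let $0<d<\min\{a,b\}$. Let $G$ be within L\'evy distance $d$ of $F$, so that
\[
F(w-d)-d\le G(w)\le F(w+d)+d\qquad\text{for all real }w.
\]
The same inequalities hold for left limits. Hence $G((b-d)-)\le y+d$, and $(y+d,a-d,b-d)$ is admissible for $G$. Write $\Pi_F$ and $\Pi_G$ for the two static profit functions. For $c\ge d$,
\[
c\bigl(x-G(c-)\bigr)\le(c-d)\bigl(x-F((c-d)-)\bigr)+2d\le\Pi_F(x)+2d,
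\]
while prices $c<d$ earn at most $d$. So $\Pi_G\le\Pi_F+2d$. Moreover,
\[
b(x-y)^+\le(b-d)(x-y-d)^+ +2d.
\]
The error of the new triple for $G$ therefore exceeds that of the old triple for $F$ by at most $4d$. The inequality in Definition \ref{def:gap} is strict and its right-hand side is continuous in $(a,b)$. So for small $d$, every such $G$ lies in $\mathcal A_k$.

\emph{Density in the first two spaces.} Mixing in a little of the uniform distribution shows that $\mathcal N_k$ is dense. Given a density $f$, the normalization of $(f+b)\mathbf 1_{[b,1]}$ converges to $f$ in $L^1$ as $b\downarrow0$. By Lemma \ref{lem:density} with $y=0$, it lies in every $\mathcal A_k$. This also covers the first space, since distributions with densities are weakly dense.

\emph{Density in the third space.} Let $f$ be log-concave. Choose $b$ in the interior of its support, close to the left endpoint, and let $\tilde f$ be the normalization of $f\mathbf 1_{[b,1]}$. This density is log-concave and close to $f$ in $L^1$. It is bounded away from zero on an interval $[b,b']$ with $b'>b$, so its distribution function is at least $\gamma(c-b)$ on $[b,1]$ for some $\gamma>0$. By Lemma \ref{lem:density}, it lies in every $\mathcal A_k$.

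Now extend $\tilde f$ to $[0,b)$ by $\tilde f(b)e^{-\lambda(b-v)}$ and normalize. The result lies in every $\mathcal N_k$. It is log-concave once $\lambda$ exceeds the right derivative of $\log\tilde f$ at $b$, and it converges to $\tilde f$ in $L^1$ as $\lambda\to\infty$.
\end{proof}

\end{document}
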